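\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\V{{\mathbf V}}
\def\m{{\mathfrak m}}
\def\fc{{\mathfrak c}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[The annihilator of the residue current of a morphism]
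{The annihilator of the residue current of a holomorphic morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32A27, 32C30, 13B22}

\begin{document}

\begin{abstract}
We determine the annihilator of the residue current $R^f$ that Andersson attached to a
generically surjective morphism $f$ of Hermitian holomorphic vector bundles, with no
hypothesis on the degeneracy locus. The answer is a coherent subsheaf $\A$ of the image
of $f$, defined by the dualizing sheaf of the non-normalized blow-up of the image.
A section annihilates $R^f$ for all metrics if and only if it lies in $\A$. For a single
generic metric the annihilator equals $\A$ outside an explicit discrete set, which
cannot be omitted. Sections of $\A$ lie in every reduction of the image, and at an
isolated degeneracy point this property characterizes them. As an application we decide
exactly when the annihilator of the Bochner-Martinelli current of a zero-dimensional
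ideal is independent of the generators. It is not always so, which answers a question
of Jonsson and Wulcan.
\end{abstract}

\maketitle

\section{Introduction}

Consider a generically surjective holomorphic morphism $f\colon E\to Q$ over a connected
complex manifold $X$ of dimension $n$, where $E$ has rank $m$ and $Q$ has rank $r$.
Write $Z$ for its degeneracy locus and $M\subset\O(Q)$ for its image sheaf, and put
$$
p=\codim Z,\qquad \mu=\min(n,m-r+1).
$$
To study the equation $f\psi=\phi$, Andersson \cite{A2} constructed an explicit residue
current $R^f=R^f_p+\cdots+R^f_\mu$ supported on $Z$. It depends on a Hermitian metric
$h$ on $E$, and we denote it by $R^h$ when $f$ is fixed. Let $\ann_xR^h$ be the module
of germs $\phi\in\O(Q)_x$ with $R^h\phi=0$. The main theorem of \cite{A2}, Theorem~1.1
there, is the inclusion
\begin{equation}\label{old}
\ann_xR^h\subset M_x,
\end{equation}
and Theorem~1.2 there gives equality when $p=m-r+1$. For other $f$, the annihilator is
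bounded from below by a size condition of Brian\c con-Skoda type,
\cite[Proposition~1.3]{A2}. The two bounds can be far apart, see
Example~\ref{linear}.

Andersson and Wulcan \cite{AW1} later built other currents, from free resolutions, whose
annihilator is $M$. The annihilator of $R^f$ itself has been examined when $r=1$ and $Z$
is a point. For the trivial metric, $R^f$ is then the Bochner-Martinelli current of
\cite{PTY}. Wulcan \cite{W} computed its annihilator when $f$ consists of monomials.
Jonsson and Wulcan \cite{JW} showed that \eqref{old} is an equality exactly for complete
intersection ideals. They asked, \cite[Question~D]{JW}, whether the annihilator depends
only on the ideal, and how it might be described algebraically.

In this paper we replace \eqref{old} by a necessary and sufficient condition, for all
ranks and all $Z$. We assume that $\mu\ge2$. When $\mu=1$, \eqref{old} is always an
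equality, see the proof of Proposition~\ref{suff}.

\smallskip

In local frames and coordinates $f$ is an $r\times m$ matrix. Let
$Y\subset X\times\P^{m-1}$ be the closure of the set of points $(z,[w])$ with
$$
w=\xi f(z),\qquad z\notin Z,\quad [\xi]\in\P^{r-1},
$$
where $\xi$ and $w$ are row vectors. Thus $Y$ is the blow-up of the module $M$, and it is
essential that we do not normalize it. Let $\pi$ be the projection to $X$, let $Y_x$ be
the fiber of $Y$ over $x$, and let $L$ be the hyperplane bundle. Let $\omega_Y$ be the
dualizing sheaf, regarded as a sheaf of meromorphic forms of top degree. For a tuple
$a=(a_1,\ldots,a_l)$ we put
$$
\vartheta(a)=\sum_{j=1}^l(-1)^{j-1}a_j\,da_1\w\ldots\w\widehat{da_j}\w\ldots\w da_l .
$$
For $2\le k\le\mu$ we define $\A_k\subset\O(Q)$ by declaring that $\phi\in\A_{k,x}$ if
all the forms
\begin{equation}\label{adef}
\xi^\gamma(\xi\phi)\,\vartheta(\xi)\w dz_1\w\ldots\w dz_n,\qquad|\gamma|=k-2,
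\end{equation}
are sections of $\omega_Y\otimes L^{k+r-1}$ near $Y_x$. This is a coherent sheaf,
independent of the frames and coordinates. We write $\A=\A_\mu$. If $r=1$ and $Q$ is
trivial, then $\A=\pi_*(M^\mu\omega_Y)\otimes\omega_X^{-1}$.

Identifying $\phi$ with the linear form $\xi\phi$ we can form the powers
$M^j\subset\O[\xi]$. A submodule $N\subset M_x$ is a \emph{reduction} if
$M_x^{j+1}=NM_x^j$ for some $j$, and $\core(M_x)$ is the intersection of all reductions.
We call a metric \emph{flat} if it is the trivial metric in some holomorphic frame.

\begin{thm}\label{main}
For a germ $\phi\in\O(Q)_x$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R^h\phi=0$ for every metric $h$.
\item[(ii)] $R^h_\mu\phi=0$ for every flat metric $h$ near $x$.
\item[(iii)] $\phi\in\A_x$.
\end{enumerate}
These conditions imply that $\phi$ belongs to every reduction of $M_x$.
\end{thm}

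Almost everywhere one metric is enough. The set
$$
\Sigma=\{x\in X;\ \dim Y_x=n+r-2\}
$$
is discrete, and it is empty if $m-r+1<n$. The smooth Hermitian metrics on $E$ form a
Baire space under locally uniform convergence of all derivatives.

\begin{thm}\label{generic}
For all $h$ in a dense $G_\delta$ set of metrics,
$$
\ann_xR^h=\ann_xR^h_\mu=\A_x\qquad\text{for every }x\in X\setminus\Sigma .
$$
For these $h$ and for $x\in\Sigma$, the module $\ann_xR^h/\A_x$ has finite length, and it
vanishes as soon as it vanishes for at least one metric.
\end{thm}

For such a metric and outside $\Sigma$, the vanishing of the last component
$R^h_\mu\phi$ alone thus makes $g\psi=\phi$ solvable for every $g$ whose image is a
reduction of $M_x$.

For $x\in Z$, the analytic spread $\ell(M_x)=\dim Y_x+1$ lies between $p+r-1$ and
$\mu+r-1$, where $p$ is the codimension at $x$. At the lower end the last assertion of
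Theorem~\ref{main} has a converse.

\begin{thm}\label{corethm}
Assume that $Z$ has codimension $p\ge2$ at $x$ and that $\ell(M_x)=p+r-1$. Then
$$
\bigcap_h\ann_xR^h_p=\A_{p,x}=\core(M_x).
$$
In particular, if $x$ is an isolated point of $Z$, then $R^h\phi=0$ for all $h$ if and
only if $\phi$ belongs to every reduction of $M_x$.
\end{thm}

If $p=m-r+1$, then $M_x$ has no proper reduction, so Theorem~\ref{corethm} extends the
duality theorem of \cite{A2}, and with it that of Dickenstein-Sessa \cite{DS} and
Passare \cite{Pa}. Our statements about reductions use Theorems~1.1 and~1.2 of
\cite{A2} in their proofs. For $r=1$ the purely algebraic relation between $\omega_Y$
and the core goes back to Hyry and Smith \cite{HS}; see also the formulas for the core
in \cite{HT} and \cite{PU}.

\smallskip

One would like to remove $\Sigma$ from Theorem~\ref{generic}. This is impossible, and
for $r=1$ we find the exact obstruction. Let $\Soc$ denote the submodule killed by the
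maximal ideal $\m\subset\O_x$. Let $W_x$ be the vector space spanned by the restrictions
to the regular part of $Y_x$ of the forms $\vartheta(w_I)$, where
$w_I=(w_{i_1},\ldots,w_{i_n})$.

\begin{thm}\label{socle}
Let $Q$ be the trivial line bundle and let $x\in\Sigma$. For every metric $h$,
$$
\dim\Soc(\ann_xR^h/\A_x)=\dim\Soc(\O_x/\A_x)-\dim W_x .
$$
If this number is positive, then $\ann_xR^h\ne\A_x$ for all $h$. If it is zero, then
$\ann_xR^h=\A_x$ for the metrics in Theorem~\ref{generic}, and for all metrics when $x$
is isolated in $Z$.
\end{thm}

This settles the question from \cite{JW}. Let $\Jac(f)$ be the ideal of $n\times n$
minors of the Jacobian matrix of a tuple $f$.

\begin{cor}\label{qd}
Let $f$ generate an $\m$-primary ideal $M\subset\O_{\C^n,0}$, $n\ge2$, and put
$\fc=\core(M)$. The annihilators of the Bochner-Martinelli currents of all generating
tuples of $M$ have intersection $\fc$. They are all equal if and only if
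$$
\fc:\m=\fc+\Jac(f).
$$
This fails for $f=(z_1^3,z_1^2z_2,z_2^3)$.
\end{cor}

When $\dim Z>0$, dependence on the generators was observed already in \cite{A1}. For
$r\ge2$ we have no algebraic criterion that decides which alternative occurs at a point
of $\Sigma$.

The proofs rest on a formula that writes $R^h$ as the direct image of the product of a
current on $Y$, free of metrics, and a smooth form that depends only on $h$.

\tableofcontents

\section{A residue current on the blow-up}\label{blow}

Until Section~\ref{gensec} all questions are local. We therefore take $X\subset\C^n$ and
regard $f$ as a matrix with rows $f_1,\ldots,f_r$ and tuple of maximal minors $F$. We fix
$k$ with $2\le k\le\mu$ and put
$$
\nu=k+r-1,\qquad d=n+r-2,\qquad D=Y\cap\pi^{-1}Z .
$$
Note that $\nu\le m$.

The set $Y$ is an irreducible component of the analytic set where
$f_1,\ldots,f_r,w$ are linearly dependent. We have
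$Y\setminus D\simeq(X\setminus Z)\times\P^{r-1}$, so $\dim Y=d+1$ and $\dim D\le d$.
For $j\ge2$ the analytic set
$$
\Sigma_j=\{z;\ \dim Y_z\ge j+r-2\}
$$
is contained in $Z$, and so $\codim\Sigma_j\ge j$. Hence $\Sigma=\Sigma_n$ is discrete.
Since also $\dim Y_z\le m-1$, the set $\Sigma_{\mu+1}$ is empty.

Let $\Phi\in\O[\xi]$ be homogeneous of degree $k-1$. By Cramer's rule,
$$
\Theta(\Phi)=\Phi\,\vartheta(\xi)\w dz,\qquad dz=dz_1\w\ldots\w dz_n,
$$
is a meromorphic form of top degree on $Y$ with values in $L^\nu$. It is holomorphic
outside $D$. Let $\Theta(\Phi)\w[Y]$ be its principal value current on
$X\times\P^{m-1}$, and put
\begin{equation}\label{tdef}
T(\Phi)=\dbar\big(\Theta(\Phi)\w[Y]\big)
=\dbar|F|^{2\lambda}\w\Theta(\Phi)\w[Y]\big|_{\lambda=0}.
\end{equation}
This current has support in $D$, acts on $(0,d)$-forms with values in $L^{-\nu}$, and is
$\O$-linear in $\Phi$. If $\rho\colon\widetilde Y\to Y$ is a resolution of singularities,
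then $T(\Phi)=\rho_*\dbar\rho^*\Theta(\Phi)$.

By a theorem of Barlet, \cite{Ba}, see also \cite{HP}, the sections of $\omega_Y$ are
exactly the meromorphic top forms whose principal value currents are $\dbar$-closed.
Therefore
\begin{equation}\label{at}
\phi\in\A_k\quad\Longleftrightarrow\quad
T\big(\xi^\gamma(\xi\phi)\big)=0\ \text{ for all }|\gamma|=k-2.
\end{equation}
Let $\mathcal G$ be the coherent sheaf generated by $\omega_Y\otimes L^\nu$ and the forms
$\Theta(\xi^\gamma)$, $|\gamma|=k-1$. Then $\A_k$ is the kernel of a map from $\O^r$ to a
finite sum of copies of $\pi_*(\mathcal G/(\omega_Y\otimes L^\nu))$, so it is coherent by
Grauert's theorem. Moreover $w_iT(\Phi)=T((\xi f)_i\Phi)$, and the $w_i$ have no common
zeros. Thus
\begin{equation}\label{chain}
\A=\A_\mu\subset\A_{\mu-1}\subset\cdots\subset\A_2 .
\end{equation}

The currents $T(\Phi)$ and $R^h$ are pseudomeromorphic. We will use two facts about a
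pseudomeromorphic current $T$ with support in an analytic set $V$, see
\cite[Proposition~2.3 and Corollary~2.4]{AW2}.

\begin{enumerate}
\item[(P1)] If $\Psi$ is a holomorphic function or form whose pullback to $V_{\rm reg}$
vanishes, then $\overline\Psi\w T=0$.
\item[(P2)] If $T$ has bidegree $(*,j)$ and $\codim V>j$, then $T=0$. In particular
$T(\Phi)=0$ if its support lies in an analytic set of dimension less than $d$.
\end{enumerate}

We say that a holomorphic $m\times\nu$ matrix $e$ is \emph{admissible} over an open set
$U$ if the tuple $a=we$ has no zeros on $Y\cap\pi^{-1}U$. In that case $g=fe$ has
degeneracy locus $Z\cap U$. The map
$$
q(z,[w])=(z,[a])
$$
sends $Y\cap\pi^{-1}U$ properly onto the corresponding space for $g$, and over
$U\setminus Z$ it is the identity in the coordinates $(z,[\xi])$. Hence
\begin{equation}\label{push}
q_*T(\Phi)=T_g(\Phi),
\end{equation}
where $T_g$ is the current \eqref{tdef} of $g$.

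The fiber $Y_x$ is the projective variety of the graded ring
$\bigoplus_jM_x^j/\m M_x^j$. By Nakayama's lemma, germs $fe_1,\ldots,fe_l$ therefore
generate a reduction of $M_x$ if and only if $we_1,\ldots,we_l$ have no common zeros on
$Y_x$. If $x\notin\Sigma_{k+1}$, then $\dim Y_x\le\nu-1$, and $\nu$ generic linear
combinations of such $e_i$ form a matrix that is admissible near $x$.

Let $\V$ be the finite-dimensional space of $m\times\nu$ matrices whose entries are
affine functions of $z$. Suppose that $x\notin\Sigma_{k+1}$. For $e$ in a dense Zariski
open subset of $\V$, the matrix $e(x)$ has rank $\nu$ and $we$ has no zeros on $Y_x$.
Both properties persist under small changes of $e$ and $x$. So each nonempty open subset
of $\V$ contains a nonempty open set of matrices that are admissible, and of rank $\nu$,
over one fixed neighborhood of $x$.

\section{The residue current as a direct image}

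We first recall the definition of $R^h$ from \cite{A2}. Outside $Z$ let
$\sigma=(\sigma_1,\ldots,\sigma_r)$ be the right inverse of $f$ whose image is orthogonal
to the kernel of $f$. We compute in the exterior algebra generated by $E$ and the
differential forms, where the $\dbar\sigma_j$ commute. Put
$$
u(\Phi)=\sigma_1\w\ldots\w\sigma_r\w\Phi(\dbar\sigma_1,\ldots,\dbar\sigma_r),
\qquad R^h(\Phi)=\dbar|F|^{2\lambda}\w u(\Phi)\big|_{\lambda=0}.
$$
For $k\ge2$ the components of $R^h_k\phi$ are the currents $R^h(\xi^\gamma(\xi\phi))$,
$|\gamma|=k-2$, whereas $R^h_1\phi=\dbar|F|^{2\lambda}\w\sigma\phi|_{\lambda=0}$.

From now on we describe a metric by its dual Hermitian form
$h(w)=\sum h_{ij}(z)w_i\bar w_j$ on $E^*$. With $\varepsilon_1,\ldots,\varepsilon_m$ the
frame of $E$, put
$$
\tau=\frac{\sum h_{ij}\bar w_j\,\varepsilon_i}{h(w)},\qquad
\alpha^h=\tau\w(\dbar\tau)^{\nu-1}.
$$
Then $\alpha^h$ is a smooth $(0,\nu-1)$-form on $X\times\P^{m-1}$ with values in
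$\Lambda^\nu E\otimes L^{-\nu}$. It does not involve $f$, and it is unchanged when $h$ is
multiplied by a positive constant. If $h$ is only semidefinite, then $\alpha^h$ is still
defined where $h(w)\ne0$. In particular, if $e$ is a holomorphic matrix with columns
$e_1,\ldots,e_\nu$ and $a=we$, then
\begin{equation}\label{degen}
\alpha^{|a|^2}=\pm(\nu-1)!\,\beta_e\w e_1\w\ldots\w e_\nu,\qquad
\beta_e=\frac{\overline{\vartheta(a)}}{|a|^{2\nu}}.
\end{equation}
Below, $c$ stands for various nonzero constants that depend only on the dimensions.

\begin{prop}\label{formula}
For every metric $h$,
\begin{equation}\label{direct}
R^h(\Phi)\w dz=c\,\pi_*\big(T(\Phi)\w\alpha^h\big).
\end{equation}
\end{prop}

\begin{proof}
We claim that over $X\setminus Z$ the integral of $\Theta(\Phi)\w\alpha^h$ along the
fibers of $Y$ is $c\,u(\Phi)\w dz$. Given this, we multiply by $\dbar|F|^{2\lambda}$ for
large $\Re\lambda$ and continue analytically to $\lambda=0$, which yields \eqref{direct}.

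On $Y\setminus D$ we have $w=\xi f$. The vector $\tau$ is proportional to the metric dual
of $w$, so it is orthogonal to the kernel of $f$. Thus
$$
\tau=\sum\eta_j\sigma_j,\qquad \eta=f\tau=\frac{\Gamma\xi^*}{\xi\Gamma\xi^*},
$$
where $\Gamma$ is the Gram matrix of $f_1,\ldots,f_r$. Write $\dbar\tau=\tau'+\tau''$ with
$\tau'=\sum\dbar\eta_j\w\sigma_j$ and $\tau''=\sum\eta_j\dbar\sigma_j$, and consider the
terms
$$
\tau\w(\tau')^i\w(\tau'')^{\nu-1-i}
$$
of $\alpha^h$. If $i\ge r$, the term has more than $r$ factors $\sigma_j$ and vanishes.
If $i<r-1$, it has too few differentials $d\bar\xi$ to contribute to the fiber integral.
Only $i=r-1$ remains, and the claim reduces to the polynomial identity
\begin{equation}\label{repr}
\int_{\P^{r-1}}(y\eta)^{k-1}\Phi(\xi)\,\vartheta(\eta)\w\vartheta(\xi)=c\,\Phi(y),
\qquad y\in\C^r,
\end{equation}
in which we then substitute $y_j=\dbar\sigma_j$.

The identity is invariant under $\xi=\xi'C$, $y=y'C$, $\eta=C^{-1}\eta'$, and this change
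replaces $\Gamma$ by $C\Gamma C^*$. So we may assume that $\eta_j=\bar\xi_j/|\xi|^2$.
Then $\vartheta(\eta)\w\vartheta(\xi)$ is a constant multiple of the unitarily invariant
probability measure. For $|\gamma|=|\gamma'|=k-1$, the mean value of
$\xi^\gamma\bar\xi^{\gamma'}/|\xi|^{2k-2}$ is zero unless $\gamma=\gamma'$, in which case
it is $\gamma!\,(r-1)!/(k+r-2)!$. Now \eqref{repr} follows from the multinomial theorem.
\end{proof}

Let $e$ be admissible, give $\C^\nu$ the trivial metric, and identify
$\Lambda^\nu\C^\nu$ with $\C$. Applying \eqref{direct} to $g=fe$ and using \eqref{push}
we get
\begin{equation}\label{direct2}
R^{fe}(\Phi)\w dz=c\,\pi_*\big(T(\Phi)\w\beta_e\big).
\end{equation}

\begin{prop}\label{suff}
If $\phi\in\A_x$, then $R^h\phi=0$ for every metric $h$.
\end{prop}

\begin{proof}
By \eqref{at}, \eqref{chain} and \eqref{direct}, $R^h_k\phi=0$ for $2\le k\le\mu$. By (P2)
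it is enough to prove that $R^h_1\phi=0$ outside a set of codimension two. As $M$ is
torsion-free, we may thus assume that it is free of rank $r$. Then $f=gf'$, where $g$ is a
square matrix and $f'$ is pointwise surjective, and $\sigma=\sigma'g^{-1}$ with $\sigma'$
smooth. So $R^h_1\phi=0$ whenever $g^{-1}\phi$ is holomorphic, that is, whenever
$\phi\in M$. (If $\mu=1$, then $M$ is locally free everywhere, so this gives equality in
\eqref{old}.)

Now $Y$ is a smooth $\P^{r-1}$-bundle with fiber coordinates $\xi'=\xi g$, and
$$
\Theta(\xi\phi)=\frac{\xi'g^{-1}\phi}{\det g}\,\vartheta(\xi')\w dz .
$$
Since $\phi\in\A_2$ this form is holomorphic, and hence so is $g^{-1}\phi$.
\end{proof}

\begin{prop}\label{incore}
If $x\notin\Sigma_{k+1}$, then $\A_{k,x}\subset\core(M_x)$.
\end{prop}

\begin{proof}
Let $N$ be a reduction. As we saw in Section~\ref{blow}, there is a matrix $e$,
admissible near $x$, such that the image of $g=fe$ lies in $N$. The number $\mu$ for $g$
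is $\min(n,\nu-r+1)=k$. If $\phi\in\A_{k,x}$, then by \eqref{at} and \eqref{push} it
belongs to the sheaf $\A$ of $g$. Thus $R^g\phi=0$ by Proposition~\ref{suff}, and
$\phi\in N$ by \eqref{old} applied to $g$.
\end{proof}

\begin{remark}\label{ltwo}
A meromorphic top form that is square integrable on $Y$ is holomorphic on a resolution,
and so it is a section of $\omega_Y$. We substitute $\xi=\xi'(ff^*)^{-1/2}$ in the fiber
integral of the squared norm of \eqref{adef}, with $k=\mu$. This shows that $\phi\in\A$ if
$$
|\sigma\phi|^2\,|\sigma|^{2(\mu-2)}/\det(ff^*)
$$
is locally integrable. The hypothesis of \cite[Proposition~1.3]{A2} is
$|\sigma\phi|^2\le C\det(ff^*)^{\mu-1}$. Since $|\sigma|^2\le C/\det(ff^*)$, it makes this
function bounded. So Proposition~\ref{suff} contains that result.
\end{remark}

\begin{ex}\label{linear}
Let $2\le l<n$, let $J=(z_1,\ldots,z_l)$, and let $f=(z_1I_r,\ldots,z_lI_r)$, so that
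$M=J\O^r$. Then $Y$ is the product of $\P^{r-1}$ and the blow-up of $J$, and $\Sigma$ is
empty. Along the exceptional divisor $\xi$ has a simple pole and $dz$ vanishes to order
$l-1$. Hence
$$
\A=J^{\mu+r-l}\O^r .
$$
By Theorem~\ref{generic} this is the annihilator of $R^h$ for a generic metric. The
bounds in \cite{A2} place it between $J^{r\mu-r+1}\O^r$ and $J\O^r$.
\end{ex}

\section{Variation of the metric}

We will now recover $T(\Phi)$ from the direct images \eqref{direct2}. This is an
injectivity statement for a transform of Abel-Radon type, in the spirit of \cite{HP}. The
first step separates the sheets of a finite map.

\begin{lma}\label{sep}
Let $\Omega$ be a complex manifold, let $q\colon\Omega\times\C^l_\zeta\to\Omega$ be the
projection, and let $V\subset\Omega\times\C^l$ be an analytic set on which $q$ is proper.
Let $S$ be a current of top degree with support in $V$ that is locally annihilated by the
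conjugates of the holomorphic functions vanishing on $V$. If $q_*(\zeta^\gamma S)=0$ for
all $\gamma$, then $S=0$ near each regular point $y$ of $V$ at which $q|_V$ is an
immersion.
\end{lma}

\begin{proof}
Near $y$ the set $V$ lies in a holomorphic graph $v=0$, where $v=\zeta-g\circ q$. The
fiber of $V$ through $y$ is finite. Choose a linear function of $\zeta$ that separates
its points, and small balls $B_1,\ldots,B_s\subset\C^l$ around them whose images under
this function have disjoint closures. Let $B_1$ correspond to $y$. By properness, over a
small neighborhood $\Omega'$ of $q(y)$ the set $V$ lies in $\Omega'\times\bigcup B_i$.

By Runge's theorem there are polynomials in $\zeta$ that converge, with all derivatives,
to $1$ on $B_1$ and to $0$ on the other balls. Hence the part $S_1$ of $S$ in
$\Omega'\times B_1$ satisfies $q_*(\zeta^\gamma S_1)=0$, and so $q_*(v^\gamma S_1)=0$, for
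all $\gamma$. Expand a test function in powers of $v$ and $\bar v$. The terms that contain
$\bar v$ are annihilated by $S_1$. So is a remainder of high order, since $S_1$ has locally
finite order and is supported where $v=0$. The other terms are of the form
$v^\gamma q^*\chi$. Thus $S_1=0$.
\end{proof}

\begin{prop}\label{inj}
Let $\E\subset\V$ be a nonempty open set of matrices that are admissible over $U$. If
$\pi_*(T(\Phi)\w\beta_e)=0$ in $U$ for all $e\in\E$, then $T(\Phi)=0$ over $U$.
\end{prop}

\begin{proof}
Write $T=T(\Phi)$. By admissibility the fibers of $D$ over $U$ have dimension at most
$\nu-1=d-(n-k)$. Outside an analytic set of dimension less than $d$, the set $D$ is
therefore smooth of dimension $d$, and $\pi|_D$ has rank at least $n-k$. By (P2) it
suffices to prove that $T=0$ near such a point $y$.

Choose $n-k$ of the coordinates $z_i$, say $t=(t_1,\ldots,t_{n-k})$, with independent
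differentials on $D$ at $y$, and let $dt$ be the product of these differentials. The
sections of $L$ that are linear in $w$ and affine in $z$ realize all $1$-jets at $y$.
Hence, for $e$ in a dense Zariski open subset of $\V$,
\begin{equation}\label{transv}
\vartheta(a)\w dt\ \text{ is nonzero on the tangent space of $D$ at $y$.}
\end{equation}
Fix $e\in\E$ that satisfies \eqref{transv} and has rank $\nu$ at $\pi(y)$. Choose a
constant matrix $\tilde e$ and a neighborhood $U'\Subset U$ of $\pi(y)$ such that
$(e,\tilde e)$ is invertible on $U'$. Put $b=w\tilde e$.

Let $\chi$ be a test function in $U'$. For $e'$ and $e''$ near $e$, put $a'=we'$,
$a''=we''$, and
$$
G(e',e'')=\Big\langle T,\ \chi\,
\frac{\overline{\vartheta(a')}\w d\bar t}{\big(\sum_ja''_j\bar a'_j\big)^\nu}\Big\rangle .
$$
This function is antiholomorphic in $e'$ and holomorphic in $e''$, and it vanishes when
$e'=e''$. So it vanishes identically. Take $e'=e$ and $e''=e+C$ with a small constant
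matrix $C$. The denominator becomes
$$
|a|^{2\nu}\Big(1+\sum C_{ij}\frac{w_i\bar a_j}{|a|^2}\Big)^\nu .
$$
Expanding in powers of $C$, we find that the current of top degree
$$
S=T\w\beta_e\w d\bar t
$$
annihilates $\chi$ times any polynomial in the functions $w_i\bar a_j/|a|^2$. Since $\chi$
is arbitrary, the same holds for polynomials in $a_i\bar a_j/|a|^2$ and
$b_i\bar a_j/|a|^2$.

We may assume that $a_1(y)\neq0$. The functions $a_i\bar a_j/|a|^2$ embed $\P^{\nu-1}$
smoothly in the space of Hermitian matrices. Polynomials in them are therefore dense in
$C^\infty(\P^{\nu-1})$. With $q(z,[w])=(z,[a])$ we conclude that
$$
q_*\big((b\bar a_1/|a|^2)^\gamma S\big)=0\quad\text{on }U'\times\P^{\nu-1}
$$
for all $\gamma$. Over $\Omega=U'\times\{a_1\ne0\}$ the map $q$ is the projection
$\Omega\times\C^{m-\nu}\to\Omega$, with fiber coordinates $\zeta=b/a_1$, and it is proper
on $D$. Dividing by a power of $|a_1|^2/|a|^2$ we get $q_*(\zeta^\gamma S)=0$ on $\Omega$.
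By \eqref{transv}, $q|_D$ is an immersion at $y$. So $S=0$ near $y$ by (P1) and
Lemma~\ref{sep}.

Finally, let $D$ be defined near $y$ by the vanishing of coordinates $v_i$. By
\eqref{transv}, each test form for $T$ supported near $y$ is a smooth multiple of
$\beta_e\w d\bar t$ plus terms that contain some $d\bar v_i$. The latter are annihilated
by $T$ in view of (P1). Thus $T=0$ near $y$.
\end{proof}

\begin{prop}\label{metr}
Let $U$ be open and disjoint from $\Sigma_{k+1}$, and let $h_0$ be a smooth positive
semidefinite Hermitian form on $E^*$ over $U$. Assume that for all $e$ in a nonempty open
set $\E\subset\V$ the form
$$
h_e=h_0+|we|^2
$$
is positive definite and $R^{h_e}(\Phi)=0$ in $U$. Then $T(\Phi)=0$ over $U$.
\end{prop}

\begin{proof}
The conclusion is local. After shrinking $\E$, and $U$ around a given point, we may assume
that all $e\in\E$ are admissible and of rank $\nu$ over $U$. Fix $e\in\E$. The form
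$h_{se}$ is positive definite for all $s>0$. The current
$\pi_*(T(\Phi)\w\alpha^{h_{se}})$ is real analytic in $s$, and by \eqref{direct} it
vanishes for $s$ near $1$. So it vanishes for all $s>0$. As $s\to\infty$,
$$
\alpha^{h_{se}}=\alpha^{s^{-2}h_0+|a|^2}\longrightarrow\alpha^{|a|^2}
$$
with all derivatives, locally uniformly on the neighborhood $\{a\neq0\}$ of $Y$. Since
$e_1\w\ldots\w e_\nu\neq0$, \eqref{degen} gives $\pi_*(T(\Phi)\w\beta_e)=0$, and
Proposition~\ref{inj} applies.
\end{proof}

We can now treat each component of $R^h$ by itself.

\begin{thm}\label{comp}
Let $2\le k\le\mu$ and $\phi\in\O(Q)_x$. The following are equivalent.
\begin{enumerate}
\item[(i)] $R^h_k\phi=0$ for every metric $h$.
\item[(ii)] $R^h_k\phi=0$ for every flat metric $h$ near $x$.
\item[(iii)] $\phi\in\A_{k,z}$ for all $z\notin\Sigma_{k+1}$ near $x$.
\end{enumerate}
\end{thm}

\begin{proof}
If (iii) holds, then by \eqref{direct} the $(0,k)$-current $R^h_k\phi$ has support in
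$\Sigma_{k+1}$. It vanishes by (P2), which gives (i). Clearly (i) implies (ii).

Assume (ii). Let $h_0=\sum_{i>\nu}|w_i|^2$, and let $\E_0\subset\V$ be a small neighborhood
of the matrix formed by the first $\nu$ columns of the identity. For $e\in\E_0$, $h_e$ is a
flat metric on a fixed ball around $x$. For large $j$ consider the set of $e\in\E_0$ such
that $R_k^{h_e}\phi=0$ in the ball of radius $1/j$ around $x$. These sets are closed in
$\E_0$ by \eqref{direct}, and they cover $\E_0$. By Baire's theorem one of them has an
interior point. Now (iii) follows from Proposition~\ref{metr} and \eqref{at}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that $\Sigma_{\mu+1}$ is empty. Trivially (i) implies (ii). By Theorem~\ref{comp},
(ii) implies (iii), and by Proposition~\ref{suff}, (iii) implies (i). The last assertion is
Proposition~\ref{incore} with $k=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corethm}]
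Take $k=p$. By assumption $x$ lies outside the closed set $\Sigma_{p+1}$. So the first
equality follows from Theorem~\ref{comp}, and $\A_{p,x}\subset\core(M_x)$ by
Proposition~\ref{incore}.

Conversely, let $\phi\in\core(M_x)$. Let $\E_0\subset\V$ be a nonempty open set of matrices
that are admissible over a fixed neighborhood of $x$. For $e\in\E_0$ the image of $fe$ is a
reduction of $M_x$, and so it contains $\phi$. The degeneracy locus of $fe$ has codimension
$p=\nu-r+1$. Hence $R^{fe}\phi=0$ near $x$ by \cite[Theorem~1.2]{A2}. By Baire's theorem, as
above, this holds in a fixed ball for all $e$ in a nonempty open subset of $\E_0$. Then
\eqref{direct2} and Proposition~\ref{inj} show that $\phi\in\A_{p,x}$.

If $x$ is isolated in $Z$, then $p=\mu=n$. So the hypothesis holds, and $R^h=R^h_p$ near
$x$.
\end{proof}

\section{Generic metrics}\label{gensec}

Outside $\Sigma$, every $d$-dimensional component of $D$ lies over a set of positive
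dimension. This leaves room for one metric that imitates many of the metrics $h_e$ on thin
parallel slabs. The following lemma says that a periodic family of such slabs sees the
whole current.

In this section $k=\mu$. By a \emph{ball} we mean a ball $B\subset X\setminus\Sigma$ whose
closure lies in a coordinate chart over which $E$ and $Q$ are trivialized. Let
$\mathcal P(B)$ be the Fr\'echet space of homogeneous $\Phi\in\O(B)[\xi]$ of degree
$\mu-1$.

\begin{lma}\label{osc}
For each ball $B$ there are a linear function $t$ and an open set $B'\subset B$ with the
following properties.
\begin{enumerate}
\item[(a)] If $\Phi\in\mathcal P(B)$ and $T(\Phi)=0$ over $B'$, then $T(\Phi)=0$ over $B$.
\item[(b)] If $\varrho$ is a smooth function on $\R$ with period $1$ and mean value $1$,
then for every $l$
$$
\big\langle T(\Phi),\varrho(j\,\Re t)\,\psi\big\rangle
=\langle T(\Phi),\psi\rangle+O(j^{-l}),\qquad j\to\infty .
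$$
The estimate is uniform for $\Phi$ in a compact subset of $\mathcal P(B)$ and $\psi$ in a
bounded set of test forms on $\pi^{-1}B'$.
\end{enumerate}
\end{lma}

\begin{proof}
Over $B$ the set $D$ has at most countably many components of dimension $d$. None of them
is mapped to a point, since $B\cap\Sigma=\emptyset$. So there is a linear function
$t\neq0$ of $z$ that is nonconstant on each of them.

Over a neighborhood of $\overline B$ take a resolution $\rho\colon\widetilde Y\to Y$ such
that $\rho^{-1}D$ is a divisor with simple normal crossings. Consider the restrictions of
$t$ to $\widetilde Y$ and to all intersections of components of this divisor. Let $C$ be the
set of their critical values at points over $\overline B$. A holomorphic function is locally
constant on its critical set, so $C$ is finite by compactness. Put
$B'=B\setminus t^{-1}(C)$. The part of $D$ over $B\setminus B'$ has dimension less than $d$,
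so (a) follows from (P2).

Near a point of $\widetilde Y$ over $B'$ there are coordinates $(t,y)$ in which the divisor
is a union of hyperplanes $y_i=0$. There
$$
\dbar\rho^*\Theta(\Phi)=\theta(t,y)\,\dbar(1/y^\gamma)\w dt\w dy
$$
with $\theta$ holomorphic. Use a partition of unity and let this current act in the
variables $y$ first. For smooth functions $g$ on $\C$ we get
$$
\langle T(\Phi),g(t)\psi\rangle=\int_\C g(t)H(t)\,dt\w d\bar t .
$$
Here $H$ is smooth, and its support and all its derivatives are bounded uniformly in
$\Phi$ and $\psi$. As $\varrho-1$ has periodic primitives of all orders, (b) follows by
integration by parts.
\end{proof}

\begin{prop}\label{nowhere}
Let $B$ be a ball, and let $K\subset\mathcal P(B)$ be a compact set such that
$T(\Phi)\ne0$ for all $\Phi\in K$. Then the set $\mathcal F_K$ of metrics $h$ such that
$R^h(\Phi)=0$ in $B$ for some $\Phi\in K$ is closed and has empty interior.
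\end{prop}

\begin{proof}
By \eqref{direct}, $R^h(\Phi)$ depends continuously on $(h,\Phi)$. Since $K$ is compact,
$\mathcal F_K$ is closed.

We need an auxiliary function. For each $J\ge1$ choose a finite set $A_J\subset\V$ such that
no nonzero polynomial of degree at most $J$ in the real coordinates of $\V$ vanishes on
$A_J$. This property survives dilation of $A_J$. To each point of each $A_J$ assign a smooth
bump function that equals $1$ on some interval, all with disjoint supports in $(0,1)$. If
the $A_J$ are shrunk fast enough, the sum of the points times their bump functions
converges with all derivatives. We obtain a smooth map $\Lambda\colon\R\to\V$ of period $1$
that takes each value $e\in\bigcup A_J$ on a whole open interval.

Suppose that $h_0$ is an interior point of $\mathcal F_K$. Take $t$ and $B'$ from
Lemma~\ref{osc}, and a cutoff function $\chi\ge0$ in the chart with $\chi=1$ on $B$. Put
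$$
h^{(j)}=h_0+\chi\,\big|w\,\epsilon_j\Lambda(j\,\Re t)\big|^2,\qquad\epsilon_j=j^{-N},
$$
where the matrix $\Lambda(j\,\Re t(z))\in\V$ is evaluated at $z$. These are metrics, and they
tend to $h_0$ in $C^N$. A basic neighborhood of $h_0$ involves only finitely many
derivatives. So we can fix $N\geq1$ such that $h^{(j)}\in\mathcal F_K$ for large $j$. Choose
$\Phi_j\in K$ with $R^{h^{(j)}}(\Phi_j)=0$ in $B$. Along a subsequence,
$\Phi_j\to\Phi\in K$.

Fix a test form $\psi$ in $B'$ of bidegree $(0,n-\mu)$ with values in $\Lambda^\nu E^*$.
With $h_e=h_0+|we|^2$ put
$$
G_j(e)=\langle T(\Phi_j),\alpha^{h_e}\w\psi\rangle,\qquad
G(e)=\langle T(\Phi),\alpha^{h_e}\w\psi\rangle .
$$
These functions are real analytic on $\V$, and $G_j\to G$ locally uniformly with all
derivatives.

Let $e\in A_J$. Choose $\varrho$ as in Lemma~\ref{osc}, supported in the interior of the set
where $\Lambda=e$. In $B$ we have $h^{(j)}=h_{\epsilon_je}$ near the support of
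$\varrho(j\,\Re t)$. Therefore
$$
0=\big\langle T(\Phi_j),\varrho(j\,\Re t)\,\alpha^{h_{\epsilon_je}}\w\psi\big\rangle
=G_j(\epsilon_je)+O(\epsilon_j^{J+1})
$$
by \eqref{direct} and Lemma~\ref{osc}(b). Let $P_j$ be the Taylor polynomial of degree $J$
of $G_j$ at $0$. It follows that $P_j(\epsilon_je)=O(\epsilon_j^{J+1})$ for $e\in A_J$. By
the choice of $A_J$, all coefficients of the polynomial $e\mapsto P_j(\epsilon_je)$ are
$O(\epsilon_j^{J+1})$. Those of $P_j$ are then $O(\epsilon_j)$. Hence the Taylor polynomial
of degree $J$ of $G$ at $0$ vanishes. As $J$ is arbitrary, $G=0$.

Thus $R^{h_e}(\Phi)=0$ in $B'$ for all $e\in\V$. By Proposition~\ref{metr} and
Lemma~\ref{osc}(a), $T(\Phi)=0$. This contradicts $\Phi\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Take a countable basis of $X\setminus\Sigma$ that consists of balls. For each ball $B$ in it
take a dense sequence of test forms $\psi_i$ on $\pi^{-1}B$. For positive integers $i$ and
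$l$, let $K$ be the set of $\Phi\in\mathcal P(B)$ whose coefficients are bounded by $l$ and
for which $|\langle T(\Phi),\psi_i\rangle|\ge1/l$. These countably many sets are compact by
Montel's theorem. By Proposition~\ref{nowhere}, the metrics outside all the $\mathcal F_K$
form a dense $G_\delta$ set $\mathcal H$.

Let $h\in\mathcal H$, $x\notin\Sigma$, and $\phi\in\ann_xR^h_\mu$. Choose $B\ni x$ in the
basis such that $\phi$ is bounded and $R^h_\mu\phi=0$ in $B$. For $|\gamma|=\mu-2$, the
polynomial $\Phi=\xi^\gamma(\xi\phi)$ then lies in none of the sets $K$, and so $T(\Phi)=0$.
Thus $\phi\in\A_x$. Together with Proposition~\ref{suff} this proves the first assertion.

Now let $x\in\Sigma$, so that $\mu=n$. Let $\A'_x$ consist of the germs that lie in $\A$ on a
punctured neighborhood of $x$. Since $\A$ is coherent, $\A'_x/\A_x$ has finite length. For
$h\in\mathcal H$ we have $\ann_xR^h\subset\A'_x$ by the first assertion.

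For any $h$ and $\phi\in\A'_x$, the current $R^h\phi$ has support at $x$, so it equals
$R^h_n\phi$ by (P2). The map $\phi\mapsto R^h_n\phi$ is injective on the finite-dimensional
space $\A'_x/\A_x$ if and only if some determinant of its pairings with test forms is
nonzero. By \eqref{direct} such a determinant is continuous in $h$ and real analytic along
line segments. So the set of metrics for which the map is injective is open, and it is dense
unless it is empty. We intersect $\mathcal H$ with those of these countably many sets that
are nonempty.
\end{proof}

\section{The exceptional points}

In this section $r=1$, $f=(f^1,\ldots,f^m)$, and $x=0$ is a point of $\Sigma$. Thus
$k=\nu=\mu=n$. We write
$$
T_\phi=\dbar\big(\phi\,\xi^ndz\w[Y]\big),
$$
so that $\phi\in\A_x$ if and only if $T_\phi=0$ near $Y_x$. Note that $1/\xi$ equals
$f^i/w_i$ where $w_i\neq0$. It is therefore a holomorphic section of $L^{-1}$ on $Y$ that
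vanishes on $D$. Let $D_1,\ldots,D_s$ be the components of $Y_x$ of dimension $n-1$. Let $W$
be the span of the forms $\vartheta(w_I)$, $|I|=n$, so that $W_x$ is a quotient of $W$.

\begin{lma}\label{lift}
For each $\theta\in W$ there are $\phi\in\A_x:\m$ and positive integers $m_i$ such that
$T_\phi=\sum m_i\,\theta\w[D_i]$.
\end{lma}

\begin{proof}
Let $\rho\colon\widetilde Y\to Y$ be a projective resolution over a small ball $U$ around
$x$. Let $\widetilde D$ be the reduced divisor formed by the $(n-1)$-dimensional components
of $\rho^{-1}Y_x$. Then $S=\rho^*\theta\w[\widetilde D]$ is a $\dbar$-closed $(n,1)$-current
with values in $\rho^*L^n$.

We use the relative vanishing theorem, \cite{GR}, \cite{Na}: if $\widetilde Y$ is a smooth
projective modification of a Stein manifold and $L'$ is a line bundle on it that is generated
by global sections, then $H^1(\widetilde Y,\omega_{\widetilde Y}\otimes L')=0$. It gives an
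$(n,0)$-current $\Theta$ with $\dbar\Theta=S$.

If $v$ is a local equation of $\widetilde D$, then $\Theta$ differs from a constant multiple
of $dv/v\w\rho^*\theta$ by a holomorphic form. So $\Theta$ is meromorphic, with at most
simple poles along $\widetilde D$. Hence $\xi^{-n}\Theta$ is a holomorphic $n$-form on
$\widetilde Y$, and it is the pullback of a form $\phi\,dz$ with $\phi\in\O(U)$. Now
$T_\phi=\rho_*S$ has the stated form. It is annihilated by $\m$, so $\phi\in\A_x:\m$.
\end{proof}

The positivity argument in the next proof is modelled on the one by which Jonsson and Wulcan
\cite{JW} showed that certain components of $R^f$ do not vanish.

\begin{proof}[Proof of Theorem~\ref{socle}]
After a constant change of frame, which preserves $W$, we may assume that $h=|w|^2$ at $x$.
Let $\phi\in\A_x:\m$. Then $\phi$ lies in $\A$ outside $x$, so $R^h\phi=R^h_n\phi$. The
current $T_\phi$ is annihilated by all $z_i$. It thus has support in $Y_x$, and by (P1) it is
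annihilated by all $\bar z_i$ and $d\bar z_i$ as well. In \eqref{direct} we may therefore
replace $h$ by $|w|^2$, and a test function by its value at $x$. The components of
$\alpha^{|w|^2}$ are constant multiples of $\overline{\vartheta(w_I)}/|w|^{2n}$. So
$R^h\phi=0$ if and only if
$$
(\phi,\theta):=\big\langle T_\phi,\ \bar\theta/|w|^{2n}\big\rangle
$$
vanishes for all $\theta\in W$.

By (P1) this defines a sesquilinear pairing on $\Soc(\O_x/\A_x)\times W_x$, and we have just
seen that its left kernel is $\Soc(\ann_xR^h/\A_x)$. Suppose that $\theta\neq0$ in $W_x$, and
let $\phi$ be given by Lemma~\ref{lift}. Then
$$
(\phi,\theta)=\pm\sum m_i\int_{D_i}\frac{\theta\w\bar\theta}{|w|^{2n}}\ne0,
$$
since the integrands are nonnegative up to a common constant factor and do not all vanish.
So the pairing has rank $\dim W_x$, which proves the formula.

The module $\ann_xR^h/\A_x$ has finite length for the metrics in Theorem~\ref{generic}, and
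for all metrics if $x$ is isolated in $Z$. A module of finite length vanishes if its socle
does. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qd}]
Here $0\in\Sigma$, and $\A_0=\fc$ for every generating tuple by Theorem~\ref{corethm}.
Passing to another flat metric amounts to multiplying the tuple by an invertible holomorphic
matrix and keeping the trivial metric. So by Theorem~\ref{main} the intersection of the
annihilators is $\fc$. The space $W_0$ is spanned by the forms $\vartheta(a)$, where
$a_1,\ldots,a_n\in M/\m M$ are regarded as sections of $L$ on $Y_0$, so it depends only on
$M$. By Theorem~\ref{socle} the annihilators are thus all equal if and only if
$$
\dim\big((\fc:\m)/\fc\big)=\dim W_0 .
$$

Write $df^{i_1}\w\ldots\w df^{i_n}=J_I\,dz$. In the chart $w_1=1$ of $Y$ we have $f=f^1w$ and
$\xi=1/f^1$, and so
$$
J_I\,\xi^ndz=\frac{df^1}{f^1}\w\vartheta(w_I)+dw_{i_1}\w\ldots\w dw_{i_n}.
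$$
The other charts are similar. By the Poincar\'e-Lelong formula,
$$
T_{J_I}=c\sum n_i\,\vartheta(w_I)\w[D_i],
$$
where $n_i>0$ is the multiplicity of $D_i$ in the divisor of $1/\xi$. Thus $J_I\in\fc:\m$.
Moreover, a constant linear combination of the $J_I$ lies in $\fc$ exactly when the same
combination of the $\vartheta(w_I)$ vanishes in $W_0$. Hence $(\fc+\Jac(f))/\fc$ is a
subspace of $(\fc:\m)/\fc$ of dimension $\dim W_0$, and the criterion follows. The last
assertion is verified in Example~\ref{cusp}.
\end{proof}

\begin{ex}\label{cusp}
Let $f=(z_1^3,z_1^2z_2,z_2^3)$. The blow-up of the origin in $\C^2$ is a resolution of $Y$,
and its exceptional curve is mapped birationally onto the cuspidal cubic $Y_0$. If $\phi$
vanishes to order exactly $j$ at $0$, then $\phi\,\xi^2dz$ has order $j-5$ along this curve.
So $T_\phi=0$ if $j\ge5$. If $j=4$ there is a simple pole. Its residue has a nonzero direct
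image on $Y_0$ by birationality, so $T_\phi\ne0$. If $j<4$, some multiple of $\phi$ has order
$4$. Hence $\fc=\A_0=\m^5$, and $(\fc:\m)/\fc$ has dimension $5$. On the other hand,
$$
\Jac(f)=(z_1^4,\,z_1^2z_2^2,\,z_1z_2^3)
$$
spans a subspace of dimension $3$. For each metric, the quartic forms that annihilate $R^h$
therefore make up a plane, but no nonzero quartic annihilates $R^h$ for all flat metrics. In
particular $\Sigma$ cannot be removed from Theorem~\ref{generic}.

The tuple $(z_1^3,z_2^3)$ has the same normalized blow-up, but for it $\A_0=(z_1^3,z_2^3)$.
So $\A$ cannot be read off from the normalization of $Y$.
\end{ex}

\begin{remark}
For the trivial metric in Example~\ref{cusp}, rotational symmetry shows that $z_2^4R^f=0$.
Yet $z_2^4\notin(z_1^3,z_2^3+z_1^2z_2)$, and this ideal is generated by two members of a
unitary transform of $f$. The inclusion $\ann R^f_I\subset(f_I)$ in Section~5 of the
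preprint version of \cite{JW} thus requires a further hypothesis. It is enough that
$(f_I)\subset\ann R^f_I$, and this holds where the inclusion is applied there.
\end{remark}

\end{document}
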